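\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}

\title{Thresholds for Ramsey goodness in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a fixed graph with $\chi(H)=r+1\ge3$, and let $T$ be a bounded degree tree on $n$ vertices. We study how dense the random graph on $r(n-1)+t$ vertices must be for every red-blue colouring of its edges to contain a red $T$ or a blue $H$. For $H=K_{r+1}$, work of Moreira and of Ara\'ujo, Moreira and Pavez-Sign\'e gives the order of the threshold when $t=O(n^{2/(r+2)})$, and for paths also when $t$ is linear in $n$.

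We determine the order of the threshold for all $1\le t<n$, for cliques and for many other graphs $H$. We show that for $1\ll t\ll n^{2/(r+2)}$ the threshold for $K_{r+1}$ is sharp and equals $\ln(r!)/t$. We also locate a sharp threshold for every non-bipartite $H$ when $t$ is at most a small power of $n$. The sharp results rest on a stability version of the Ramsey goodness theorem of Balla, Pokrovskiy and Sudakov.
\end{abstract}

\section{Introduction}

We write $G\to(F,H)$ if every red-blue colouring of the edges of $G$ contains a red copy of $F$ or a blue copy of $H$. The Ramsey number of $F$ and $H$ is the least $N$ with $K_N\to(F,H)$. One of the few exact results about it is due to Chv\'atal \cite{Ch}, who showed that an $n$-vertex tree and $K_{r+1}$ have Ramsey number $r(n-1)+1$.

Burr \cite{Bu} found the general form of the lower bound. Let $\chi(H)=r+1$, and let $\sigma(H)$ be the least size of a class in a proper $(r+1)$-colouring of $H$. Take $r$ red cliques of order $n-1$ and one of order $\sigma(H)-1<n$, and colour all other edges blue. This colouring has no blue $H$ and no red connected graph on $n$ vertices. Following Burr and Erd\H os \cite{BE}, a connected $n$-vertex graph $F$ is $H$-good if one more vertex is enough, that is, if $K_{r(n-1)+\sigma(H)}\to(F,H)$. Erd\H os, Faudree, Rousseau and Schelp \cite{EFRS} proved that large bounded degree trees are $H$-good. Balla, Pokrovskiy and Sudakov \cite{BPS} showed that $n\ge C|H|\log^4|H|$ suffices, where $C$ depends on $r$ and the maximum degree, and Montgomery, Pavez-Sign\'e and Yan \cite{MPY} removed the logarithms. For cycles see \cite{PS,HHKL,KW}.

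It is natural to ask how much of this survives when the complete graph is replaced by a random one. Throughout the paper $H$ is a fixed graph with $\chi(H)=r+1\ge3$, the integer $\Delta$ is fixed, and
\[
N=r(n-1)+t,\qquad 1\le t<n .
\]
Let $\cT$ be the family of $n$-vertex trees with maximum degree at most $\Delta$, and write $G\to(\cT,H)$ if $G\to(T,H)$ for all $T\in\cT$. Call a colouring \emph{bad} if it has no blue $H$ and every red component has fewer than $n$ vertices. We say that $p^*=p^*(n,t)$ is a \emph{threshold} for $H$ if there are constants $c,C>0$ such that, with high probability as $n\to\infty$,
\[
G(N,p)\to(\cT,H)\ \text{ if }p\ge Cp^*,\qquad G(N,p)\text{ has a bad colouring if }p\le cp^*.
\]
The threshold is \emph{sharp} if we can take $c=1-\eps$ and $C=1+\eps$ for every fixed $\eps>0$.

The problem of finding this threshold was first studied by Moreira \cite{Mo}, for paths and $H=K_{r+1}$. He showed that its order is $1/t$ when $1\ll t\ll n^{2/(r+2)}$, and $n^{-2/(r+1)}$ when $t$ is linear in $n$. Ara\'ujo, Moreira and Pavez-Sign\'e \cite{AMP} proved that $G(N,p)\to(\cT,K_{r+1})$ with high probability if $p\ge C\max\{1/t,n^{-2/(r+2)}\}$. As far as we know, the threshold between Moreira's two ranges has remained open even for paths, and no sharp threshold was known for any $t$. Our first result closes the gap.

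\begin{theorem}\label{Tclique}
For all $1\le t<n$, a threshold for $K_{r+1}$ is
\[
\max\Big\{\frac1t,\ \big(tn^{r-1}\big)^{-\frac{2}{r(r+1)}}\Big\}.
\]
\end{theorem}

This is a case of Theorem~\ref{Torder}, which also covers odd cycles, chordal graphs and balanced complete multipartite graphs, and allows the cycle $C_n$ in place of $T$.

The two terms in Theorem~\ref{Tclique} are equal at $t=n^{2/(r+2)}$. Below this point we can find the constant. Recall that $m_2(H)$ is the maximum of $(e(F)-1)/(|F|-2)$ over subgraphs $F\subseteq H$ with at least three vertices, so $m_2(K_{r+1})=(r+2)/2$.

\begin{theorem}\label{Tfactorial}
If $\sigma(H)=1$ and $1\ll t\ll n^{1/m_2(H)}$, then $\ln(r!)/t$ is a sharp threshold for $H$.
\end{theorem}

For cliques the range cannot be extended to $t\gg n^{1/m_2(H)}$, by Theorem~\ref{Tclique}. For a general graph $H$, Definition~\ref{Dpattern} gives a number $p_H(t)$ as the value of a finite optimisation problem which does not involve $n$ or $\Delta$.

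\begin{theorem}\label{Tsharp}
For every non-bipartite $H$ there is $c>0$ such that $p_H(t)$ is a sharp threshold for $H$ whenever $\sigma(H)\le t\le n^c$.
\end{theorem}

The case $t=\sigma(H)$ tells us when trees are $H$-good inside the random graph, with no spare vertices at all. For complete multipartite $H$ this happens at $p=(1-1/r)^{1/\sigma(H)}$.

Both sharp results come from the following deterministic statement. The theorems of \cite{BPS,MPY} find a complete multipartite graph in the complement of a $T$-free graph, with one part of size $t$ and the other parts of size at most a small fraction of $n$. We show that, unless all parts can be made large, the other parts can be taken to cover almost every vertex.

\begin{theorem}\label{Tstructure}
Let $0<\gamma<1$ and let $n$ be sufficiently large in terms of $r,\Delta,\gamma$. Let $R$ be a graph on $r(n-1)+t$ vertices which does not contain some $T\in\cT$. Then $R^c$ contains a complete $(r+1)$-partite graph in which either
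\begin{enumerate}
\item[(i)] all parts have size $n^{1-\gamma}$, or
\item[(ii)] one part has size $t$ and the others have size $n-n^{1-\gamma/2}$.
\end{enumerate}
\end{theorem}

\section{Overview}

\subsection*{Notation}

We let $h=|H|$ and assume, as we may, that $\Delta\ge3$. We write $a\ll b$ for $a=o(b)$, abbreviate ``with high probability'' to whp, and omit floors and ceilings where they do not matter. The set of vertices outside $S$ with a neighbour in $S$ is $\Gamma(S)$. Several sets are \emph{separated} in a graph if they are pairwise disjoint and no edge joins two of them. A graph is \emph{$m$-joined} if it has no two separated $m$-sets. In an $m$-joined graph $R$, every set $S$ with $|S|\ge m$ has $|\Gamma(S)|>|R|-|S|-m$.

\subsection*{Proof outline}

Suppose that $G=G(N,p)$ has a colouring with no red $T$ and no blue $H$. We forget which pairs are edges of $G$, and regard the red graph $R$ simply as a $T$-free graph on $N$ vertices. All edges of $G$ between sets which are separated in $R$ are blue. Since $G$ has a copy of $H$ across any $r+1$ large sets, $R^c$ has no large complete $(r+1)$-partite graph. This is exactly the hypothesis from which Balla, Pokrovskiy and Sudakov extract expanders, and we follow their method.

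For the order of the threshold, the known goodness theorems can be used as they stand. Let $\mathcal A$ be the family of colour classes of proper $(r+1)$-colourings of $H$. For $A\in\mathcal A$ and $F\subseteq H$, put
\[
\Phi_A(F)=t^{|V(F)\cap A|}\,n^{|V(F)\setminus A|}\,p^{e(F)} .
\]
Let $\hat p_H$ be the least $p$ for which some $A\in\mathcal A$ has $\Phi_A(F)\ge n$ for all $F\subseteq H$ with $e(F)\ge1$. Taking $F$ to be an edge meeting $A$ shows that $\hat p_H\ge1/t$.

\begin{theorem}\label{Torder}
There is a constant $C$ such that, if $p\ge C\hat p_H$, then whp $G(N,p)\to(\cT,H)$ and $G(N,p)\to(C_n,H)$. Moreover, $\hat p_H$ is a threshold for $H$ in each of the following cases:
\begin{enumerate}
\item[(a)] $H$ has no induced cycle of even length;
\item[(b)] $H$ is a balanced complete multipartite graph;
\item[(c)] $t\le n^{1/e(H)}$, in which case $\hat p_H=1/t$.
\end{enumerate}
\end{theorem}

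For $H=K_{r+1}$ the conditions defining $\hat p_H$ reduce to $tn^{k-1}p^{k(k+1)/2}\ge1$ for $1\le k\le r$. The logarithm of the left side is concave in $k$, so only $k=1$ and $k=r$ matter. Hence Theorem~\ref{Torder} implies Theorem~\ref{Tclique}.

For a sharp threshold we must account for almost all vertices, and this is what Theorem~\ref{Tstructure} does. It gives a $t$-set $X$ and sets $V_1,\dots,V_r$ of size $n-o(n)$ with only blue edges between them. What matters then is which neighbourhoods in $X$ occur in each $V_i$. For a family $\cD$ of subsets of $[t]$, let $\PP_p(\cD)$ be the probability that a $p$-random subset of $[t]$ lies in $\cD$.

\begin{definition}\label{Dpattern}
A \emph{pattern} is a sequence $\cS_1,\dots,\cS_r$ of non-empty down-closed families of subsets of $[t]$. Its \emph{blow-up} consists of an independent set $[t]$ and a complete $r$-partite graph. For each $S\in\cS_i$, the $i$th part has infinitely many vertices whose neighbourhood in $[t]$ is $S$, and it has no other vertices. The pattern is \emph{$H$-free} if its blow-up is, and it is \emph{$p$-feasible} if
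\[
\PP_p\Big(\bigcup_{i\in I}\cS_i\Big)\ge\frac{|I|}r\qquad\text{for all }I\subseteq[r].
\]
We let $p_H(t)$ be the supremum of those $p\in(0,1)$ for which there is an $H$-free $p$-feasible pattern.
\end{definition}

If $\cS_1=\{\emptyset\}$ and the other families contain all sets, then the blow-up is $r$-colourable. This pattern is feasible when $(1-p)^t\ge1/r$, so
\begin{equation}\label{Elower}
p_H(t)\ge1/(2t).
\end{equation}
If $t\ge\sigma(H)$, then some family in an $H$-free pattern omits $[t]$, so $p_H(t)\le(1-1/r)^{1/t}$. For complete multipartite $H$, a pattern is $H$-free exactly when no set of size $\sigma(H)$ lies in all $r$ families. In that case the upper bound is attained at $t=\sigma(H)$.

We prove Theorem~\ref{Tstructure} in Section~\ref{Sstructure}, Theorem~\ref{Torder} in Section~\ref{Sorder}, and the sharp results in Section~\ref{Ssharp}.

\section{Embedding a tree in a graph without large separated sets}\label{Sstructure}

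We need two lemmas from \cite{BPS}, numbered there as in the arXiv version. Both go back to the tree embedding method of Friedman and Pippenger \cite{FP} and Haxell \cite{Ha}.

\begin{lemma}[{\cite[Lemma 4.9]{BPS}}]\label{Lembed}
Let $T'$ be a tree with maximum degree at most $\Delta$. Every graph with at least $(k-1)(|T'|+13\Delta m)+m$ vertices and no $k$ separated $m$-sets contains $T'$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.1]{BPS}}]\label{Lforest}
Let $X=\{x_1,\dots,x_s\}$ be a set of vertices in a graph. Let $T_1,\dots,T_s$ be rooted trees with maximum degree at most $\Delta$ and at most $M$ vertices in total. Suppose that $|\Gamma(S)\setminus X|\ge4\Delta|S|$ whenever $|S|\le m$, and that $|\Gamma(S)|\ge M+10\Delta m$ whenever $m\le|S|\le2m$. Then the graph has disjoint copies of the trees, with $T_i$ rooted at $x_i$.
\end{lemma}

Call a graph \emph{$(m,d)$-expanding} if it is $m$-joined and $|\Gamma(S)|\ge d|S|$ whenever $|S|\le m$. The following is immediate from Lemma~\ref{Lforest}.

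\begin{corollary}\label{Croot}
Let $Q$ be $(m,5\Delta)$-expanding. Any $s\le\Delta$ rooted trees with maximum degree at most $\Delta$, and at most $|Q|-13\Delta m$ vertices in total, have disjoint copies in $Q$ rooted at any $s$ prescribed vertices.
\end{corollary}

Expanding graphs are obtained by the deletion argument used throughout \cite{BPS}.

\begin{lemma}\label{Lclean}
If $Q$ is $m$-joined and $|Q|\ge(2d+3)m$, then there is a set $Z$ with $|Z|<m$ and $|\Gamma(Z)|\le dm$ such that $Q-Z$ is $(m,d)$-expanding.
\end{lemma}
\begin{proof}
Let $Z$ be a largest set with $|Z|\le2m$ and $|\Gamma(Z)|\le d|Z|$. If $|Z|\ge m$, then $|\Gamma(Z)|>|Q|-3m\ge d|Z|$, so in fact $|Z|<m$. A non-empty set $S$ with $|S|\le m$ and fewer than $d|S|$ external neighbours in $Q-Z$ could be added to $Z$.
\end{proof}

For spanning trees we use a theorem of Han and Yang.

\begin{theorem}[\cite{HY}]\label{THY}
Let $\ell$ be sufficiently large and $d=\Delta^{5\sqrt{\log\ell}}$. Suppose that an $\ell$-vertex graph is $\lceil\ell/2d\rceil$-joined, and that $|\Gamma(S)|\ge d|S|$ whenever $|S|<\lceil\ell/2d\rceil$. Then it contains every $\ell$-vertex tree with maximum degree at most $\Delta$.
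\end{theorem}

For the rest of this section, let $R$ and $T$ be as in Theorem~\ref{Tstructure}, and put $m=n^{1-\gamma}$. We assume that (i) fails, so that
\begin{equation}\label{Enohole}
R\text{ has no }r+1\text{ separated }m\text{-sets}.
\end{equation}
Lemma~\ref{Lembed} then gives $|R|\le(r+1)n$. By considering a vertex whose removal leaves components of size at most $n/2$, we obtain two standard ways of splitting $T$.
\begin{enumerate}
\item[(T1)] Deleting some edge leaves trees $T_1,T_2$, each of order at most $(1-\frac1{2\Delta})n$. We root them at the ends of this edge.
\item[(T2)] Deleting some vertex leaves a forest whose components can be put in two groups, each with at most $2n/3$ vertices.
\end{enumerate}

\subsection{The approximate structure}

The next lemma shows that all vertices which are well attached to one set $U$ can be used for the same tree. We cut the tree into boundedly many pieces and link them through $U$. This plays the role of the linked systems of \cite{BPS}. Embedding a graph piece by piece in this way is also the approach of \cite{NR,ABS}.

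\begin{lemma}\label{Lhub}
Fix $\eps\in(0,1)$ and a sufficiently small $\beta>0$. Let $n$ be large and $b=\beta n$. Let $U,W\subseteq V(R)$ be disjoint, with $|U|\ge\eps n$. Suppose that no $b$-subset of $U$ is separated from a $b$-subset of $U$ or from a $b$-subset of $W$. Let $T'$ be a rooted tree with maximum degree at most $\Delta$, such that $|T'|\le n$ and $|W|\ge|T'|+\eps n$. Then all but at most $\Delta b$ vertices of $W$ are roots of copies of $T'$ in $R[U\cup W]$.
\end{lemma}
\begin{proof}
Set
\[
K=600\Delta^3/\eps,\qquad q_k=\frac{\eps n}{2K^{k-1}},\qquad L=8\Delta K^{r-1}/\eps+\Delta .
\]
We take $\beta$ small in terms of $K$ and $L$.

\begin{claim}
Every set of at least $q_1$ vertices contains a set $Q$ whose size $q$ lies in $\{q_1,\dots,q_r\}$ and which is $(q/K)$-joined.
\end{claim}
\begin{proof}
Take the largest $k\le r+1$ for which the set contains $k$ separated $q_k$-sets. Since $q_{r+1}\ge m$, we have $k\le r$ by \eqref{Enohole}. If one of these sets were not $q_{k+1}$-joined, we would have $k+1$ separated $q_{k+1}$-sets.
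\end{proof}

It suffices to show that any given set $W_0\subseteq W$ of size $\Delta b$ contains the root of a copy of $T'$. For a vertex $v$ of $T'$, let $T'_v$ be the subtree formed by $v$ and its descendants. A \emph{reservation} for $v$ is a pair $C_v\subseteq E_v\subseteq(U\cup W)\setminus W_0$, with $|C_v|\ge b$, such that every vertex of $C_v$ is the root of a copy of $T'_v$ in $E_v$.

We shrink a subtree $T^*$ containing the root, starting from $T^*=T'$. At all times each component $T'_w$ of $T'-T^*$ has a reservation with $C_w\subseteq U$, and the sets $E_w$ of different components are disjoint. We stop when $T^*$ is just the root.

In each step, apply the claim to the unreserved part of $W\setminus W_0$ to get $Q$ and $q$. If some non-root vertex $v$ of $T^*$ has $|T^*_v|>q/4\Delta$, choose a deepest such $v$. Otherwise let $v$ be a child of the root in $T^*$. We will delete $T^*_v$ from $T^*$. There are at most $4\Delta n/q_r$ steps of the first kind and at most $\Delta$ of the second. So there are at most $L$ steps, and the values of $q$ sum to at most $5\Delta n$.

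Every child $c$ of $v$ in $T^*$ has $|T^*_c|\le q/4\Delta$. We can therefore choose disjoint sets $Q_c\subseteq Q$ with
\[
|Q_c|=|T_c^*|+14\Delta q/K+(L+1)b .
\]
Let $Q'_c$ consist of the vertices of $Q_c$ which have a neighbour in $C_w$ for every component $T'_w$ attached to $T_c^*$. Each such component excludes fewer than $b$ vertices, so $|Q'_c|\ge|T^*_c|+14\Delta q/K+b$. Let $C_c$ be the set of roots of copies of $T^*_c$ in $Q'_c$. Then $|C_c|\ge b$, since otherwise Lemma~\ref{Lembed} with $k=2$ would find a copy in $Q'_c\setminus C_c$. Every copy of $T_c^*$ in $Q'_c$ extends to a copy of $T'_c$ using the sets $E_w$ of the attached components. Taking $E_c$ to be the union of $Q_c$ and these sets gives a reservation for $c$, with $C_c\subseteq W$.

Now all children of $v$ in $T'$ have disjoint reservations. Take $(\Delta+1)b$ unreserved vertices of $U$, and let $C_v$ consist of those with a neighbour in $C_c$ for every child $c$. Each child excludes fewer than $b$ of them, so $|C_v|\ge b$. Let $E_v$ be the union of $C_v$ and the sets $E_c$. This is a reservation for $v$, and the step is complete.

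We must check that we never run out of vertices. At most $L(\Delta+1)b\le\eps n$ vertices of $U$ are needed. The number reserved in $W$ is at most
\[
|T'|+70\Delta^3n/K+\Delta L(L+1)b\le|T'|+\eps n/4 .
\]
So at least $\eps n/2=q_1$ vertices of $W\setminus W_0$ are always available.

At the end, each child $c$ of the root has a reservation with $C_c\subseteq U$, and fewer than $b$ vertices of $W_0$ have no neighbour in $C_c$. Some vertex of $W_0$ thus has a neighbour in each $C_c$, and it is the root of a copy of $T'$.
\end{proof}

\begin{lemma}\label{Lapprox}
The graph $R$ has $r$ separated sets, each of size at least $(1-\frac1{10\Delta})n$.
\end{lemma}
\begin{proof}
Let $\eps=1/(30r\Delta)$, and let $b=\beta n$ be as in Lemma~\ref{Lhub}. We have $|R|\ge(r-1)(n+13\Delta\eps n)+\eps n$. As $T\not\subseteq R$, Lemma~\ref{Lembed} gives separated sets $U_1,\dots,U_r$ of size $\eps n$. By \eqref{Enohole}, each $U_i$ is $m$-joined. Let $V'$ be the set of remaining vertices.

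For each $i$, take a maximal family of disjoint $b$-subsets of $V'$, each of which is separated from some $b$-subset of $U_i$. Let $W_i$ be the part of $V'$ not covered by this family. Then $U_i$ and $W_i$ satisfy the separation hypothesis of Lemma~\ref{Lhub}. If $r$ sets, one from each family, had $m$ common vertices, we would contradict \eqref{Enohole}. Hence at most $m(|R|/b)^r=o(n)$ vertices of $V'$ lie in no $W_i$. Shrink the sets $W_i$ to make them disjoint without changing their union.

Since $T\not\subseteq R$, Lemma~\ref{Lhub} gives $|W_i|<(1+\eps)n$ for all $i$. Consequently
\[
|W_i|\ge r(n-1)-r\eps n-o(n)-(r-1)(1+\eps)n\ge(1-2r\eps)n .
\]
This is large enough to apply Lemma~\ref{Lhub} to the trees $T_1,T_2$ from (T1). Let $Y_i$ consist of the vertices of $W_i$ which are roots of a copy of $T_1$, and also of a copy of $T_2$, in $U_i\cup W_i$. Then $|Y_i|\ge(1-2r\eps)n-2\Delta b\ge(1-\frac1{10\Delta})n$. An edge between $Y_i$ and $Y_j$, with $i\ne j$, would give a copy of $T$.
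\end{proof}

\subsection{The exact structure}

We now adapt the treatment of the nearly extremal case in \cite[Lemma 4.15]{BPS}. Put $D=n^{\gamma/3}$.

\begin{lemma}\label{Lexact}
Let $Y_1,\dots,Y_r$ be separated sets of size at least $(1-\frac1{5\Delta})n$ which cover all but $s$ vertices of $R$. Then there is a partition $V(R)=Z\cup V_1\cup\dots\cup V_r$ in which $V_1,\dots,V_r$ are separated and
\[
|Y_i|-2m\le|V_i|\le n-1,\qquad|Z|\le rm,\qquad|\Gamma(Z)|\le s+2rDm .
\]
\end{lemma}
\begin{proof}
Each $Y_i$ is $m$-joined by \eqref{Enohole}. By Lemma~\ref{Lclean}, it has an $(m,5\Delta)$-expanding subset $Y'_i$ with $|Y'_i|>|Y_i|-m$. No vertex has at least $\Delta$ neighbours in each of two sets $Y'_i,Y'_j$, since then (T2) and Corollary~\ref{Croot} would give a copy of $T$. So we can partition $V(R)$ into sets $G_i\supseteq Y'_i$ such that each vertex of $G_i$ has fewer than $\Delta$ neighbours in $Y'_j$, for every $j\ne i$.

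Two separated $m$-sets in $G_i$ would have at most $2\Delta m$ neighbours in each other $Y'_j$, and so would extend to $r+1$ separated $m$-sets. Thus $G_i$ is $m$-joined. Apply Lemma~\ref{Lclean} to $G_i$ with $d=D$, and let $Z_i$ be the deleted set. Put $V_i=G_i\setminus Z_i$ and $Z=\bigcup Z_i$.

The set $Z_i$ has at most $Dm$ external neighbours in $G_i$, and at most $\Delta m$ in each other $Y'_j$. At most $s+rm$ vertices lie in no $Y'_j$. This gives the bound on $|\Gamma(Z)|$. The sets $V_i$ are separated, since an edge between two of them would give a copy of $T$ by (T1) and Corollary~\ref{Croot}.

Finally, suppose that $\ell=|V_i|\ge n$, and let $d=\Delta^{5\sqrt{\log\ell}}=n^{o(1)}$. Then $d\le D$ and $m\le\ell/2d$. Sets of size at most $m$ expand by a factor $D$ in $V_i$. A set $S\subseteq V_i$ with $m\le|S|<\ell/2d$ has more than $\ell-2|S|\ge d|S|$ external neighbours in $V_i$. Hence Theorem~\ref{THY} applies to $R[V_i]$. Extending $T$ to an $\ell$-vertex tree by attaching a path at a leaf, we get $T\subseteq R$, a contradiction.
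\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstructure}]
Apply Lemma~\ref{Lexact} to the sets from Lemma~\ref{Lapprox}. This gives separated sets covering all but $rm$ vertices, and we apply Lemma~\ref{Lexact} once more to them. In the resulting partition, $|Z\cup\Gamma(Z)|=O(Dm)$, which is at most $n^{1-\gamma/2}$. Since every $V_i$ has at most $n-1$ vertices, we have $|Z|\ge t$ and
\[
|V_i\setminus\Gamma(Z)|\ge|R|-|Z\cup\Gamma(Z)|-(r-1)(n-1)\ge n-n^{1-\gamma/2}.
\]
The set $Z$ and the sets $V_i\setminus\Gamma(Z)$ are separated, so (ii) holds.
\end{proof}

\section{The order of the threshold}\label{Sorder}

From now on $G=G(N,p)$. We use Janson's inequality in the following form.

\begin{lemma}\label{LJanson}
Let $J$ be a fixed graph with at least one edge, and let $\cF$ be a non-empty family of injections $V(J)\to V(G)$. Suppose that for each $F\subseteq J$ with $e(F)\ge1$, at most $|\cF|/M_F$ members of $\cF$ have any given restriction to $V(F)$. Then the probability that no member of $\cF$ embeds $J$ in $G$ is at most
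\[
\exp\big(-c_J\min_FM_Fp^{e(F)}\big),
\]
where $c_J>0$ depends only on $J$.
\end{lemma}
\begin{proof}
The expected number of embeddings is $\lambda=|\cF|p^{e(J)}$. Consider ordered pairs $\phi,\psi\in\cF$, possibly equal, whose images share an edge. Let $F\subseteq J$ be formed by the edges which $\psi$ sends to shared edges. Given $\phi$ and $F$, there are $O(1)$ choices for $\psi$ on $V(F)$, and so $O(|\cF|/M_F)$ choices for $\psi$. The sum over these pairs of the probability that both are embeddings is therefore $\Lambda=O\big(\lambda^2/\min_FM_Fp^{e(F)}\big)$. Janson's inequality \cite[Theorem 2.14]{JLR} bounds the required probability by $\exp(-\lambda^2/2\Lambda)$.
\end{proof}

In particular, given disjoint sets $U_v$ for $v\in V(H)$, we may apply this to all maps sending each $v$ into $U_v$, with $M_F=\prod_{v\in V(F)}|U_v|$. There are at most $(h+1)^N=e^{O(n)}$ choices of these sets.

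To turn patterns into colourings we need a variant of a known monotonicity inequality (see \cite[Section 2.5]{Gr}).

\begin{lemma}\label{Lmono}
If $\cD$ is a down-closed family of subsets of $[t]$ and $0<\theta<1$, then $\PP_{\theta p}(\cD)\ge\PP_p(\cD)^\theta$.
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $x$ and $ux$ be the $\PP_p$-probabilities of $\{S\subseteq[t-1]:S\in\cD\}$ and $\{S\subseteq[t-1]:S\cup\{t\}\in\cD\}$, where $0\le u\le1$. By induction and Bernoulli's inequality,
\[
\PP_{\theta p}(\cD)\ge x^\theta(1-\theta p+\theta pu^\theta)\ge x^\theta\big(1-\theta p(1-u)\big)\ge x^\theta\big(1-p(1-u)\big)^\theta=\PP_p(\cD)^\theta.\qedhere
\]
\end{proof}

All our bad colourings have the same shape. We partition $V(G)$ into a $t$-set $X$ and sets $V_1,\dots,V_r$ of size $n-1$, colour edges inside these sets red, and colour the rest blue. We call this the colouring of the partition. It is bad provided that it has no blue $H$. The next lemma refines Moreira's construction \cite{Mo} for $p\ll1/t$.

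\begin{lemma}\label{Lcolour}
Fix $\eps>0$. If $1\le t<n$ and $p\le(1-\eps)p_H(t)$, then whp $G$ has a bad colouring.
\end{lemma}
\begin{proof}
Let $\theta=1-\eps/2$. Choose $p_0\in(0,1)$ with $p\le\theta p_0$ for which there is an $H$-free $p_0$-feasible pattern $\cS_1,\dots,\cS_r$. Fix a $t$-set $X$ and identify it with $[t]$. Call a vertex $v\notin X$ \emph{eligible} for $i$ if its neighbourhood in $X$ lies in $\cS_i$.

Feasibility for $I=[r]$ means that every subset of $[t]$ lies in some $\cS_i$. So every vertex outside $X$ is eligible for some $i$. Now let $1\le|I|<r$. By Lemma~\ref{Lmono}, each of the $r(n-1)$ vertices outside $X$ is eligible for some $i\in I$ with probability at least $(|I|/r)^\theta>|I|/r$, independently. Hence whp at least $|I|(n-1)$ of them are.

By Hall's theorem, $V(G)\setminus X$ splits into sets $V_1,\dots,V_r$ of size $n-1$, with all vertices of $V_i$ eligible for $i$. The blue graph of this partition is a subgraph of the blow-up of the pattern, so it is $H$-free.
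\end{proof}

The last ingredient is the linear form of the goodness theorem. For trees it is \cite[Theorem 2.1]{MPY}. For cycles it follows from \cite{PS}, as noted in \cite[Section 3]{HHKL}.

\begin{theorem}[\cite{MPY,PS}]\label{Tgood}
There is $\mu=\mu(r,\Delta)>0$ such that the following holds for large $n$ and $1\le s\le\mu n$. If a graph on $r(n-1)+s$ vertices omits $C_n$ or some $T\in\cT$, then it has $r+1$ separated sets, one of size $s$ and the others of size $\mu n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Torder}]
Suppose first that $C\hat p_H\le p\le1$, with $C$ large. Then $t\ge C$, and some $A\in\mathcal A$ has $\Phi_A(F)\ge Cn$ for all $F\subseteq H$ with an edge. Let $s=\min(t,\mu n)$. Consider disjoint sets $U_v$, of size $s/h$ for $v\in A$ and $\mu n/h$ for $v\notin A$. By Lemma~\ref{LJanson}, there is an embedding of $H$ with each $v$ in $U_v$, except with probability $e^{-c'Cn}$, where $c'>0$ does not depend on $C$. So whp this holds for all choices of the sets.

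If the red graph of a colouring omits $C_n$ or some $T\in\cT$, then Theorem~\ref{Tgood} gives $r+1$ sets with no red edges between them. Choose the sets $U_v$ inside them according to a proper colouring of $H$ with class $A$. This yields a blue $H$.

We turn to the lower bound. In case (c), take $p=1/t$ and $F\subseteq H$ with an edge. If $|V(F)\setminus A|=1$, then $e(F)\le|V(F)\cap A|$, so $\Phi_A(F)\ge n$. Otherwise $\Phi_A(F)\ge n^2t^{-e(H)}\ge n$. Hence $\hat p_H=1/t$, and we are done by \eqref{Elower} and Lemma~\ref{Lcolour}.

For (a) and (b), let $p\le c\hat p_H$ with $c$ small. For each $A\in\mathcal A$, let $F_A$ minimise $\Phi_A$ among the subgraphs of $H$ with an edge. Then $F_A$ is an induced subgraph and $\Phi_A(F_A)\le cn$. Fix a $t$-set $X$. Let $Y_A$ count the embeddings of $F_A$ in $G$ which send $V(F_A)\cap A$ into $X$ and the other vertices outside $X$. We have $\mathbb EY_A\le r^hcn$. Summing over the possible shared subgraphs $F$ of two embeddings, and using minimality,
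\[
\operatorname{Var}Y_A=O\Big(\sum_{F\subseteq F_A,\ e(F)\ge1}\frac{\Phi_A(F_A)^2}{\Phi_A(F)}\Big)=O(n).
\]
By Chebyshev's inequality, whp the set $S$ of vertices outside $X$ used by any of these embeddings has $|S|\le n-1$. Take a partition $X,V_1,\dots,V_r$ with $S\subseteq V_1$, and consider its colouring.

Suppose there is a blue copy of $H$. Its vertices in $X$ form a set $A\in\mathcal A$, and the vertices of $F_A-A$ lie in $S$. Since $S$ spans no blue edge, $F_A-A$ has no edges.

In case (b) this is already impossible. The non-empty set $V(F_A)\setminus A$ lies in one part of $H$. By the symmetry between the parts, each of the $r\ge2$ parts other than $A$ then has a vertex in $S$, and these vertices are joined in blue.

In case (a), the graph $F_A$ is an induced bipartite subgraph of $H$, and hence a forest. As $t<n$ and $V(F_A)\not\subseteq A$,
\[
c\ge\Phi_A(F_A)/n\ge t^{|F_A|-1}p^{e(F_A)}\ge(tp)^{e(F_A)} .
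\]
For small $c$ this gives $p\le1/(4t)$. So either $p>1/(4t)$ and our colouring is bad, or \eqref{Elower} and Lemma~\ref{Lcolour} supply a bad colouring.
\end{proof}

\section{Sharp thresholds}\label{Ssharp}

Both proofs begin with the following consequence of Theorem~\ref{Tstructure}.

\begin{lemma}\label{Lstart}
Fix $\gamma\in(0,1)$ and let $m=n^{1-\gamma}$. Suppose that $m^{|F|}p^{e(F)}\gg n$ for all $F\subseteq H$ with an edge. Then whp the following hold.
\begin{enumerate}
\item[(P1)] For any disjoint sets $U_v$ of size $m/h$, $v\in V(H)$, there is an embedding of $H$ in $G$ with each $v$ in $U_v$.
\item[(P2)] If a colouring of $G$ has no blue $H$ and omits some $T\in\cT$ in red, then there are disjoint sets $X,V_1,\dots,V_r$, with $|X|=t$ and $|V_i|=n-n^{1-\gamma/2}$, such that all edges of $G$ between them are blue.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{LJanson} and a union bound give (P1). Apply Theorem~\ref{Tstructure} to the red graph. Outcome (i) would give a blue $H$ by (P1), and outcome (ii) is (P2).
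\end{proof}

\subsection{The case $t\le n^c$}

\begin{proof}[Proof of Theorem~\ref{Tsharp}]
Let $c=1/(10rh^2)$. The lower bound is Lemma~\ref{Lcolour}, so let $p\ge(1+\eps)p_H(t)$. By \eqref{Elower} we have $p\ge n^{-c}/2$. Hence Lemma~\ref{Lstart} applies with $\gamma=1/3$ and $m=n^{2/3}$. Two further properties hold whp.
\begin{enumerate}
\item[(P3)] Every set of at most $rh$ vertices has at least $n^{9/10}$ common neighbours.
\item[(P4)] Let $X$ be a $t$-set, identified with $[t]$. Let $\cD$ be a union of at most $r$ families, each of which consists of the sets containing no member of some list of sets of size at most $h$. Then the number of vertices outside $X$ whose neighbourhood in $X$ lies in $\cD$ is within $n^{2/3}$ of $\PP_p(\cD)\,r(n-1)$.
\end{enumerate}
Indeed, (P3) follows from Chernoff's bound, since $p^{rh}N=\Omega(n^{29/30})$. In (P4), each choice fails with probability $\exp(-\Omega(n^{1/3}))$ by Hoeffding's inequality. The number of choices is at most $N^t2^{r(t+1)^h}=\exp(O(n^{1/30}))$.

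Suppose that $G\not\to(\cT,H)$, and take $X,V_1,\dots,V_r$ from (P2). Call a set $S\subseteq X$ with $|S|\le h$ \emph{$i$-rich} if it has at least $m$ common neighbours in $V_i$. Let $\cS_i$ be the family of subsets of $X$ all of whose subsets of size at most $h$ are $i$-rich. These families form a pattern.

\begin{claim}
This pattern is $H$-free.
\end{claim}
\begin{proof}
Suppose the blow-up has a copy of $H$, and let $A$ be the set of its vertices in $X$. Let $v$ be another vertex of the copy, lying in part $i$. Its neighbours in $A$ form an $i$-rich set. So we can choose a set $U_v\subseteq V_i$ of $m/h$ common neighbours of this set, with the sets $U_v$ pairwise disjoint. Choosing the remaining sets in (P1) arbitrarily, we obtain a copy of $H-A$ with each $v$ in $U_v$. Together with $A$ it forms a blue $H$.
\end{proof}

Call a vertex \emph{regular} if, for some $i$, it lies in $V_i$ and its neighbourhood in $X$ lies in $\cS_i$. An irregular vertex of $V_i$ is a common neighbour of a set of size at most $h$ which is not $i$-rich. So the total number of irregular vertices in $G$ is at most
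\[
t+rn^{5/6}+r(t+1)^hm=O(n^{5/6}).
\]
By (P4), it follows that
\begin{equation}\label{Eapprox}
\PP_p\Big(\bigcup_{i\in I}\cS_i\Big)\ge\frac{|I|}r-o(1)\qquad\text{for all }I\subseteq[r].
\end{equation}

Next, one of the families contains every subset of $X$. Otherwise, for each $i$ there is a set $S_i$ of size at most $h$ which is not $i$-rich. All common neighbours of $S_1\cup\dots\cup S_r$ are then irregular, contradicting (P3).

Let $\theta=1/(1+\eps/2)$. For $1\le|I|<r$, Lemma~\ref{Lmono} and \eqref{Eapprox} give
\[
\PP_{\theta p}\Big(\bigcup_{i\in I}\cS_i\Big)\ge\big(|I|/r-o(1)\big)^\theta\ge|I|/r .
\]
For $I=[r]$ the probability is $1$. So the pattern is $H$-free and $\theta p$-feasible. This is a contradiction, since $p_H(t)<\theta p<1$.
\end{proof}

\subsection{The case $\sigma(H)=1$}

The constant $\ln(r!)$ comes from the following inequality, which is proved by the usual majorisation argument.

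\begin{lemma}\label{Lfactorial}
Let $x_1,\dots,x_r\ge0$ satisfy $\prod_{i\in I}(1-e^{-x_i})\le1-|I|/r$ for all $I\subseteq[r]$. Then $\sum_i x_i\le\ln(r!)$.
\end{lemma}
\begin{proof}
Let the positive terms be $x_1\ge\dots\ge x_k$. Taking $I=[r]$ shows that $k<r$. The function $f(y)=-\ln(1-e^{-y})$ on $(0,\infty)$ is convex, decreasing, and its own inverse. For $i\le k$, put $y_i=f(x_i)$ and $z_i=\ln\frac{r-i+1}{r-i}$. Then $f(z_i)=\ln(r-i+1)$, and the hypothesis for $I=[j]$ says that $\sum_{i\le j}(y_i-z_i)\ge0$.

The numbers $w_i=-f'(y_i)$ are positive and non-increasing. By convexity and summation by parts,
\[
\sum_{i\le k}\big(f(z_i)-f(y_i)\big)\ge\sum_{i\le k}w_i(y_i-z_i)\ge0 .
\]
Hence $\sum_i x_i\le\sum_{i\le k}\ln(r-i+1)\le\ln(r!)$.
\end{proof}

When $t$ is close to $n^{1/m_2(H)}$, the neighbourhood of a single vertex of $X$ is too small for (P1). We therefore use many vertices of $X$ at once. Note that $m_2(H)>1$, because $H$ contains a cycle. If $p\gg n^{-1/m_2(H)}$, then every $F\subseteq H$ satisfies
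\begin{equation}\label{Em2}
n^{|F|}p^{e(F)}\ge n^2p\ \text{ if }e(F)\ge1,\qquad n^{|F|-2}p^{e(F)-1}\to\infty\ \text{ if }e(F)\ge2 .
\end{equation}

\begin{lemma}\label{Lapex}
Let $\sigma(H)=1$ and $1\ll t\ll n^{1/m_2(H)}$. Fix $a>0$ and $\delta\in(0,1)$, and let $p=a/t$. Then whp the following holds for all disjoint sets $X',V_1,\dots,V_r$ with $|X'|=\delta t$ and $|V_i|\ge n/2$. If every vertex of $X'$ has at least $\delta pn$ neighbours in every $V_i$, then the edges of $G$ between these sets contain a copy of $H$.
\end{lemma}
\begin{proof}
Let $\eta>0$ be small in terms of $a$ and $\delta$. For fixed disjoint sets $X'$ and $S$, with $|X'|\le t$ and $|S|\le\eta n$, the probability of at least $\delta^2an/4$ edges between them is at most $(4e\eta/\delta^2)^{\delta^2an/4}$. There are $\exp(O(\eta\ln(1/\eta))n)$ such pairs of sets. So whp every such pair has fewer than $\delta^2an/4$ edges between them.

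Let $k=t\min\{\delta/3,\eta/(ra)\}$. A \emph{system} for $X',V_1,\dots,V_r$ consists of distinct vertices $x_1,\dots,x_k\in X'$ and pairwise disjoint sets $S_{j,i}\subseteq V_i$ of size $\delta pn/2$, for $j\in[k]$ and $i\in[r]$, with $x_j$ adjacent to all of $S_{j,i}$. Under the degree hypothesis, a system can be chosen greedily. Indeed, the union $S$ of the sets chosen so far has size at most $\eta n$. Hence at most $\delta t/2$ vertices of $X'$ have more than $\delta pn/2$ neighbours in $S$, and we can continue with any other unused vertex.

There are $e^{O(n)}$ choices of $X',V_1,\dots,V_r$. It is therefore enough to fix one choice, and to show that with probability at most $e^{-\omega(n)}$ there is a system but no copy of $H$. Expose the edges meeting $X'$, and fix a system if there is one.

Choose a vertex $z$ of $H$ and a proper $r$-colouring $\chi$ of $J=H-z$. The vertex $z$ has degree $d\ge1$, and $J$ has an edge. Let $\cF$ consist of the injections $\phi$ on $V(J)$ such that, for some $j$,
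\[
\phi(v)\in S_{j,\chi(v)}\ \text{ if }vz\in E(H),\qquad\phi(v)\in V_{\chi(v)}\ \text{ otherwise}.
\]
If some $\phi\in\cF$ embeds $J$, then adding $x_j$ gives the required copy of $H$. Only unexposed pairs are involved in this event, and $|\cF|=\Theta(tp^dn^{h-1})$.

Let $F\subseteq J$ have an edge and contain $f$ neighbours of $z$. If $f=0$, then in Lemma~\ref{LJanson} we can take $M_F=\Theta(n^{|F|})$. By \eqref{Em2}, $M_Fp^{e(F)}=\Omega(n^2p)\gg n$. If $f\ge1$, then the restriction of $\phi$ to $V(F)$ determines $j$, so we can take $M_F=\Theta(tp^fn^{|F|})$. Applying \eqref{Em2} to $F$ together with $z$ and its $f$ edges to $F$, we get
\[
M_Fp^{e(F)}=\Theta\big(tp\cdot n\cdot n^{|F|-1}p^{e(F)+f-1}\big)\gg n .
\]
Lemma~\ref{LJanson} now gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfactorial}]
For the lower bound, partition $[t]$ into sets $X_i$ of size $t\ln i/\ln(r!)+O(1)$, with $X_1=\emptyset$. Let $\cS_i$ consist of the sets disjoint from $X_i$. The blow-up of this pattern is $r$-colourable, and so $H$-free. For $p_0=(1-\eps/2)\ln(r!)/t$ and large $t$, we have $\PP_{p_0}(\cS_i)\ge1/i$. The events $\cS_i$ are independent, so
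\[
\PP_{p_0}\Big(\bigcup_{i\in I}\cS_i\Big)\ge1-\prod_{i\in I}\Big(1-\frac1i\Big)\ge1-\prod_{i=r-|I|+1}^r\frac{i-1}i=\frac{|I|}r .
\]
Thus $p_H(t)\ge p_0$, and Lemma~\ref{Lcolour} gives a bad colouring whp when $p\le(1-\eps)\ln(r!)/t$.

For the upper bound we may assume, by monotonicity, that $p=a/t$ with $a=(1+\eps)\ln(r!)$. By Lemma~\ref{Lfactorial} and compactness, there is $\delta>0$ such that no $x\in[0,a]^r$ satisfies
\begin{equation}\label{Evector}
\sum_ix_i\ge(1-\delta)a\qquad\text{and}\qquad\prod_{i\in I}(1-e^{-x_i})\le1-\frac{|I|}r+2\delta a\quad\text{for all }I\subseteq[r].
\end{equation}
By \eqref{Em2}, Lemma~\ref{Lstart} applies with $\gamma=(1-1/m_2(H))/(2h)$. We assume its conclusion and that of Lemma~\ref{Lapex}.

We need one more property, which holds whp by Hoeffding's inequality and a union bound over $(N+1)^{rt}=e^{o(n)}$ choices. For all disjoint $X_1,\dots,X_r$ of total size at most $t$ and all $I\subseteq[r]$, the number of vertices with a neighbour in every $X_i$, $i\in I$, is
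\begin{equation}\label{Evenn}
\Big(\prod_{i\in I}\big(1-e^{-p|X_i|}\big)+o(1)\Big)rn .
\end{equation}

Suppose that $G\not\to(\cT,H)$, and take $X,V_1,\dots,V_r$ from (P2). There is no blue $H$, so by Lemma~\ref{Lapex} all but at most $\delta t$ vertices of $X$ have fewer than $\delta pn$ neighbours in some $V_i$. Put each such vertex in $X_i$ for one such $i$. Then at most $\delta pnt=\delta an$ vertices of $V_i$ have a neighbour in $X_i$. Hence the number of vertices with a neighbour in every $X_i$, $i\in I$, is at most
\[
rn-|I|(1-\delta a)n+o(n).
\]
Comparing this with \eqref{Evenn}, we see that the numbers $x_i=p|X_i|$ satisfy \eqref{Evector}. This contradiction completes the proof.
\end{proof}

\section{Concluding Remarks}

For cliques we have found the order of the threshold for every $t<n$, but its constant only for $t\ll n^{2/(r+2)}$. Beyond that point the obstruction changes. For $H=K_3$, fix a $t$-set $X$ and consider the edges outside $X$ which form a triangle with a vertex of $X$. The colouring of a partition is bad exactly when none of these edges joins $V_1$ to $V_2$. Heuristically they form a random graph of average degree $2tnp^3$. The giant component of such a graph covers half of the vertices when the average degree is $2\ln2$. This suggests the following, which we have not proved.

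\begin{conjecture}
If $\gamma>0$ is fixed and $n^{1/2}\ll t\le n^{1-\gamma}$, then $(\ln2/(tn))^{1/3}$ is a sharp threshold for $K_3$.
\end{conjecture}

For graphs $H$ outside cases (a) and (b) of Theorem~\ref{Torder}, we do not know the order of the threshold for all $t$. We have also not treated bipartite $H$. There the partition has only one large part, so the bad colourings used here are not available.

\end{document}
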